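\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\zed}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\hmf}{\mathrm{hmf}}
\newcommand{\hch}{\mathsf{hCh}^{\mathsf{b}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ext}{{\textstyle\bigwedge}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Invariance of equivariant colored $\mathfrak{sl}(N)$-homology]{A short proof of the invariance of equivariant colored $\mathfrak{sl}(N)$-homology}
\author{Claude}
\date{Autonomous unpublished manuscript}


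\begin{abstract}
We give a short, self-contained proof of Wu's theorem that the chain complex defining the equivariant colored $\mathfrak{sl}(N)$-homology is invariant under Reidemeister moves. The proof rests on a formula for the complex of a colored crossing: it comes from the exterior algebra of a single module $A[t]/(P,Q')$, with differential $1\wedge(-)$. This formula reduces fork sliding to division of polynomials. Neither the uncolored nor the non-equivariant invariance theorem is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

\subsection{Background}
Khovanov and Rozansky \cite{KR1} built their $\mathfrak{sl}(N)$-homology from matrix factorizations of $X^{N+1}$. Krasner \cite{Krasner} made it equivariant, and Wu \cite{Wu-color} and Yonezawa \cite{Yonezawa} studied its extension to colored links. In \cite{Wu}, Wu combined the two generalizations, using the potential
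\[
f(X)=X^{N+1}+\sum_{k=1}^N(-1)^k\frac{N+1}{N+1-k}B_kX^{N+1-k}
\]
over $R_B=\C[B_1,\dots,B_N]$. Here $N\geq2$, $\deg X=2$ and $\deg B_k=2k$.

The invariance proof in \cite{Wu} works by reduction to \cite{Wu-color}. It requires a calculus of morphisms between MOY graphs, five direct sum decompositions, a long Gaussian elimination for fork sliding, and the uncolored theorem. Later approaches to colored link homologies use sheaves \cite{WW} or categorified quantum groups \cite{Cautis,QR}. The second approach was carried over to equivariant foams in \cite{ETW}; see \cite{GR} for a recent refinement. For fork sliding in the setting of singular Soergel bimodules, see \cite{HRW,QRSW}.

\subsection{Main results}
To a marked colored link diagram $D$, Wu assigns a complex $C_f(D)$ of graded matrix factorizations; we recall the definition in Sections \ref{sec-MOY} and \ref{sec-crossing}. Taking homology, first for the differential of the factorizations and then for that of the complex, gives $H_f(D)$. We reprove the following theorem.

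\begin{theorem}[{\cite[Theorem 1.1]{Wu}}]\label{thm-main}
Let $D$ be a diagram of an oriented link with components colored by positive integers.
\begin{enumerate}[(a)]
\item $C_f(D)$ is a bounded complex over $\hmf_{R_B,0}$. Its $\zed_2\oplus\zed\oplus\zed$-graded homotopy type does not depend on the marking and is unchanged by Reidemeister moves.
\item When all colors are $1$, $C_f(D)$ is isomorphic to Krasner's complex.
\item $H_f(D)$ is a finitely generated $\zed_2\oplus\zed\oplus\zed$-graded $R_B$-module, and is an invariant of the colored link.
\end{enumerate}
\end{theorem}

The new ingredient is a description of the crossing. Record the alphabet on an edge of color $m$ by the monic polynomial of degree $m$ in $t$ that has this alphabet as its roots. Let $P,Q$ be the polynomials at the left and right entrances of a crossing, and $Q',P'$ those at the left and right exits. Let $A$ be the $R_B$-algebra generated by their coefficients subject to $PQ=Q'P'$, and put $L=A[t]/(P,Q')$. We show in Theorem \ref{thm-crossing} that, up to a shift, the complex of a positive crossing is obtained from
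\begin{equation}\label{eq-intro}
A\xrightarrow{1\wedge}L\xrightarrow{1\wedge}\ext^2_AL\xrightarrow{1\wedge}\ext^3_AL\longrightarrow\cdots
\end{equation}
by replacing each module with its Koszul matrix factorization.

\subsection{Structure of the proof}
Section \ref{sec-algebra} contains the algebra, including a lemma that turns homotopy equivalences between complexes of modules into homotopy equivalences between complexes of factorizations. Section \ref{sec-MOY} attaches modules to MOY graphs. Section \ref{sec-crossing} identifies Wu's complex with \eqref{eq-intro}.

Section \ref{sec-fork} proves fork sliding. The gain from \eqref{eq-intro} is that exterior powers are functorial and commute with base change. The chain map we need is therefore induced by a ring homomorphism, and no differential has to be computed. In Section \ref{sec-reidemeister} we check the moves of color $1$, mostly by division of polynomials again, and deduce the general case by cabling.

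\subsection{Some remarks}
Several ideas below are due to others. Passing from color $1$ to all colors by sliding forks and cancelling a digon is the strategy of Mackaay, Sto\v{s}i\'c and Vaz \cite{MSV} and of Wu \cite{Wu-color}, where versions of Lemmas \ref{lem-cancel} and \ref{lem-twist} also appear. Lemma \ref{lem-lift} is a form of the stabilization of modules, applied to link homology in \cite{Webster,Becker,CM,RW}. Lemma \ref{lem-wedge} is a two-polynomial version of the description of factorization algebras by Laksov and Thorup \cite{LT}, which goes back to Gatto \cite{Gatto}. The complex of a crossing is a Rickard complex in the sense of Chuang and Rouquier \cite{CR}, whose analysis of minimal categorifications also involves exterior powers. The two-row presentation of a crossing of color $1$ follows \cite{KR2}, and our argument for move III is a standard one for Rouquier complexes \cite{Rouquier}. We have not seen formula \eqref{eq-intro}, or its use for fork sliding, elsewhere.

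From \cite{Wu,Wu-color} we take only definitions. Beyond textbook algebra, we quote Gaussian elimination, a finiteness criterion for matrix factorizations, and the reduction of all oriented moves of type III to one of them. Each is stated below.

\section{Some Commutative Algebra}\label{sec-algebra}

Rings are commutative graded $\C$-algebras with finitely many generators of positive degree. Modules are graded and bounded below, and $\Hom$ denotes the span of the homogeneous maps. The symbols $\{q^k\}$, $\la k\ra$ and $\|k\|$ raise the polynomial, $\zed_2$- and homological gradings by $k$. For $p\in\zed_{\geq0}[q^{\pm1}]$, $M\{p\}$ is the corresponding direct sum of shifts of $M$.

A matrix factorization over a polynomial ring $S$ with potential $w$ is a $\zed_2$-graded free $S$-module with an odd endomorphism $d$ of degree $N+1$ such that $d^2=w$. The objects of $\hmf_{S,w}$ are the factorizations homotopy equivalent to ones of finite rank. Its morphisms are the homotopy classes of even morphisms of degree $0$. The homotopy category of bounded complexes over it is $\hch(\hmf_{S,w})$.

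\subsection{Koszul factorizations as models of modules}
For $a,b\in R$ with $\deg a+\deg b=2N+2$, the \emph{row} $(a,b)$ is the factorization $R\xrightarrow{a}R\{q^{\deg b-N-1}\}\xrightarrow{b}R$. Exchanging its two generators gives
\begin{equation}\label{eq-swap}
(a,b)\cong(b,a)\la1\ra\{q^{\deg b-N-1}\}.
\end{equation}
A Koszul factorization $(\mathbf a,\mathbf b)$ is a tensor product of rows over $R$. It is an exterior algebra with $d=\partial+\partial'$. Here $\partial$ is contraction with the right column $\mathbf b$ and lowers the exterior degree by one, while $\partial'$ raises it by one.

We will use the following observation.
\begin{itemize}
\item[$(\dagger)$] Suppose that a complex has a bounded auxiliary grading, and that its differential is a map $\partial$ of degree $-1$ plus terms of non-negative degree. If it is exact for $\partial$, then it is exact.
\end{itemize}
Indeed, the lowest component of a cycle is a $\partial$-cycle, so adding a boundary removes it without creating lower components.

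\begin{definition}
Let $S\subset R$ be polynomial rings with $R$ free over $S$, and let $K=(\mathbf a,\mathbf b)$ be a Koszul factorization over $R$ with potential $w\in S$. If $\mathbf b$ is a regular sequence, we call $K$ a \emph{model} of the $S$-module $M=R/(\mathbf b)$. The notion extends to finite direct sums and shifts. The projection $\ve:K\to M$ from exterior degree $0$ commutes with the differentials if $M$ is given the zero differential. If $K,K'$ are models of $M,M'$, a \emph{lift} of an $S$-linear map $g:M\to M'$ is an even morphism $\tilde g:K\to K'$ with $\ve\tilde g=g\ve$.
\end{definition}

\begin{lemma}\label{lem-lift}
Let $K,K'$ be models of $M,M'$ with the same potential. Then $\Hom_S(K,K')\to\Hom_S(K,M')$ is a surjective quasi-isomorphism, and every $g:M\to M'$ has a lift, unique up to homotopy. Consequently, a complex of modules that have models lifts to a complex over the homotopy category of factorizations. Isomorphic complexes have isomorphic lifts, and homotopy equivalent complexes have homotopy equivalent lifts.
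\end{lemma}

\begin{proof}
The kernel of $\ve:K'\to M'$ is exact for $\partial$, and $K$ is free. By $(\dagger)$, $\Hom_S(K,\ker\ve)$ is exact. This gives the first statement, and shows that the cycle $g\ve$ has a preimage which is a cycle, unique up to a boundary. By uniqueness, lifting respects sums, compositions and identities. So chain maps and chain homotopies lift.
\end{proof}

\subsection{Exterior powers and common divisors}
Let $A$ be a ring, let $\deg t=2$, and let $P,Q\in A[t]$ be homogeneous and monic. The degree of such a polynomial will mean its degree in $t$. Put $L=A[t]/(P,Q)$, and let $\Lambda_A(P,Q)$ be the complex with $\ext_A^iL$ in homological degree $i$ and differential $1\wedge(-)$. Its formation commutes with base change.

Let $E$ be a monic polynomial of degree $i$ with indeterminate coefficients, and write $A[E]$ for the polynomial ring in these coefficients. The relation $E\mid P$ means that the remainder of $P$ modulo $E$ vanishes.

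\begin{lemma}\label{lem-wedge}
Sending $g_1\wedge\dots\wedge g_i$ to the determinant of the coefficient matrix of the remainders of $g_1,\dots,g_i$ modulo $E$ defines an isomorphism
\[
\ext^i_AL\cong A_i\{q^{i(i-1)}\},\qquad\text{where } A_i=A[E]/(E\mid P,\ E\mid Q).
\]
\end{lemma}

\begin{proof}
Write $E=\prod_{b=1}^i(t-x_b)$. The determinant is $\det(g_a(x_b))/\det(x_b^{a-1})$. It defines an isomorphism $\ext^i_AA[t]\to A[E]$, because it takes the monomial basis to the basis of Schur polynomials, up to signs.

The image of $PA[t]\wedge\ext^{i-1}A[t]$ consists of the antisymmetrized multiples of $P(x_1)$, divided by the Vandermonde determinant. Hence it is an ideal of $A[E]$. It lies in the ideal generated by the coefficients of the remainder of $P$, since the remainder of any multiple of $P$ has its coefficients there. It also contains these coefficients: wedge $P$ with all but one of $1,t,\dots,t^{i-1}$. The same holds for $Q$.
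\end{proof}

\begin{lemma}\label{lem-laurent}
Let $P,Q,P',Q',P_1\in A[t]$ be homogeneous and monic, with $\deg P=m$.
\begin{enumerate}[(a)]
\item If $\deg P'=m$ and $PQ=Q'P'$, then $\Lambda_A(P,Q')\cong\Lambda_A(P',Q)$.
\item If $\deg P_1=m-1$ and $P\mid Q'P_1$, then $\Lambda_A(P,Q')$ is contractible.
\end{enumerate}
\end{lemma}

\begin{proof}
We expand fractions in $A((t^{-1}))$.

(a) Let $\tau:A((t^{-1}))\to A^m$ record the coefficients of $t^{-1},\dots,t^{-m}$. The map $g\mapsto\tau(g/P)$ is an isomorphism $A[t]/(P)\to A^m$, and it sends $1$ to $(0,\dots,0,1)$. It identifies $A[t]/(P,Q')$ with $A^m/\tau(\rho A[t])$, where $\rho=Q'/P$. Since $\rho=Q/P'$, the module $A[t]/(P',Q)$ and its element $1$ have the same description.

(b) Send $g$ to the coefficient of $t^{-1}$ in $gP_1/P$. This functional kills the ideal $(P,Q')$ and takes $1$ to $1$. Contraction with it is a null-homotopy.
\end{proof}

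\begin{lemma}\label{lem-divide}
Let $u\in A$, and let $F\in A[z]$ have degree $e\geq1$ and invertible leading coefficient. Then
\[
A[z]/(F,uz)=A/(uF(0))\ \oplus\ \bigoplus_{j=1}^{e-1}\big(A/(u)\big)z^j.
\]
\end{lemma}

\begin{proof}
$A[z]/(F)$ is free on $1,\dots,z^{e-1}$. The ideal generated by $uz$ is spanned by $uz,\dots,uz^e$. Modulo the preceding elements, the last one is a unit times $uF(0)$.
\end{proof}

\subsection{Simplifying complexes}
We use Gaussian elimination \cite[Lemma 4.2]{Bar}: if a component $X\to Y$ of a differential, between direct summands of consecutive terms, is invertible, then $X$ and $Y$ can be deleted without changing the homotopy type. Only the differential between those two terms needs a correction. We also use that, in a termwise split short exact sequence of complexes, a contractible subcomplex or quotient can be discarded. In particular, a map of bounded double complexes that is a homotopy equivalence on each column is a homotopy equivalence of total complexes.

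\begin{lemma}\label{lem-cancel}
Let $X,Y\in\hch(\hmf_{S,w})$ and $0\neq p\in\zed_{\geq0}[q^{\pm1}]$. If $X\{p\}\simeq Y\{p\}$, then $X\simeq Y$.
\end{lemma}

\begin{proof}
Morphism spaces are finite dimensional, so the idempotent completion of the category is Krull--Schmidt. An indecomposable object $Z$ has no non-zero endomorphisms of very negative polynomial degree, so its shifts $Z\{q^k\}$ are pairwise non-isomorphic. Their multiplicities in $X$ and in $Y$ form two Laurent polynomials. These agree after multiplication by $p$, so they are equal.
\end{proof}

\section{Factorizations and Modules Associated to MOY Graphs}\label{sec-MOY}

\subsection{The factorization of a graph}
An MOY graph is an oriented plane graph with edges colored by non-negative integers. At each interior vertex, a line separates the incoming edges from the outgoing ones, and the two sets have the same total color. A marking puts at least one mark on every edge, marks all end points, and gives each mark of color $m$ its own alphabet of $m$ variables of degree $2$.

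We encode an alphabet by $P=\prod(t-x)$. Thus $R_B[P]$ is the ring of symmetric polynomials in it, and we write $f(P)=\sum f(x)$. An equation between polynomials in $t$ stands for the equations between their coefficients.

Cutting at the marks divides the graph into pieces, each a vertex with its adjacent edges; an arc counts as a bivalent vertex. Suppose a piece has entrances $Q_1,\dots,Q_l$ and exits $P_1,\dots,P_k$, and put $m_a=\deg P_a$. Its factorization is a Koszul factorization with potential $\sum f(P_a)-\sum f(Q_b)$ whose right column lists the coefficients of $\prod P_a-\prod Q_b$, shifted by $\{q^{-\sum_{a<b}m_am_b}\}$.

The factorization $C_f(\Gamma)$ is the tensor product of those of the pieces, with the variables at common marks identified. It is regarded as a factorization over the ring $S$ generated over $R_B$ by the end points. Gluing preserves homotopy equivalences, so we may always work locally.

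\begin{lemma}\label{lem-jacobi}
The quotient of $R_B[P]$ by the partial derivatives of $f(P)$ with respect to the coefficients of $P$ is finite over $R_B$.
\end{lemma}

\begin{proof}
Let $m=\deg P$. By the graded Nakayama lemma we may set all $B_k=0$. The derivatives then become non-zero multiples of the complete symmetric polynomials $h_N,\dots,h_{N+1-m}$. If $m>N$, one of them is $h_0=1$. Otherwise, at a common zero all higher $h_k$ vanish too, by their linear recursion. Then $\prod(1-xt)^{-1}$ is a polynomial, so every $x$ is $0$.
\end{proof}

\subsection{Upward graphs}
Call $\Gamma$ \emph{upward} if it is obtained from pieces pointing up by stacking them and placing them side by side. Let $M(\Gamma)$ be the ring of all marks modulo the equations $\prod P_a=\prod Q_b$, with the same shift as $C_f(\Gamma)$. This is a bimodule over the ring $S_{\mathrm{in}}$ of the entrances and the ring $S_{\mathrm{out}}$ of the exits. It does not depend on the marking, and stacking corresponds to tensor product.

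Recall the classical fact that $R'=R_B[P_1,\dots,P_k]$ is finite and free over $R=R_B[P_1\cdots P_k]$, and that
\begin{equation}\label{eq-frob}
\Hom_R(R',R)\cong R'\{q^{-2\sum_{a<b}m_am_b}\}
\end{equation}
as $R'$-modules. For a bimodule $M$ that is finite and free over $S_{\mathrm{in}}$, put $M^*=\Hom_{S_{\mathrm{in}}}(M,S_{\mathrm{in}})$, regarded as a bimodule over the same two rings. By tensor-hom adjunction, this duality commutes with tensor products of such bimodules.

\begin{lemma}\label{lem-upward}
If $\Gamma$ is upward, then $C_f(\Gamma)$ is a model of $M(\Gamma)$, and $M(\Gamma)^*\cong M(\Gamma)$.
\end{lemma}

\begin{proof}
$M(\Gamma)$ is finite and free over $S_{\mathrm{in}}$. The number of equations equals the number of variables outside $S_{\mathrm{in}}$, so the equations form a regular sequence. Self-duality need only be checked for a merge, where it is trivial, and for a split, where it is \eqref{eq-frob} combined with the shift.
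\end{proof}

\begin{corollary}\label{cor-finite}
For every MOY graph $\Gamma$, $C_f(\Gamma)$ is an object of $\hmf_{S,w}$. Up to homotopy equivalence, it depends neither on the marking nor on the left columns.
\end{corollary}

\begin{proof}
Changing the left column of a piece, or attaching an arc to it, gives another model of the same module. So Lemma \ref{lem-lift} gives the independence, and we may assume that the ends of each piece are distinct marks.

Let $S_+\subset S$ be the maximal homogeneous ideal. A factorization $K$ has finite rank up to homotopy provided $K/S_+K$ has finite dimensional homology (\cite[Proposition 7]{KR1}, in its graded form). For $K=C_f(\Gamma)$, this homology is finitely generated over the ring of the interior marks. If $P$ is such a mark, differentiating $d^2=w$ on an adjacent piece shows that the partial derivatives of $f(P)$ act null-homotopically. Now apply Lemma \ref{lem-jacobi}.
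\end{proof}

\section{Chain Complexes Associated to Colored Crossings}\label{sec-crossing}

\subsection{The complex of a crossing}
Turn a crossing so that it points up. Mark its left and right entrances by $P,Q$, and its left and right exits by $Q',P'$, where $\deg P=\deg P'=m$ and $\deg Q=\deg Q'=n$. For $0\leq i\leq\min(m,n)$, let $W_i$ be the graph in Figure \ref{fig-square}, where $\deg E=i$. Let $W_i'$ be the graph with the same boundary in which the roles of left and right are exchanged. These are the two families of square graphs in \cite[Section 6]{Wu}, reindexed.

\begin{figure}[ht]
\setlength{\unitlength}{1pt}
\begin{picture}(160,72)(-70,-4)
\put(-25,0){\vector(0,1){64}}
\put(25,0){\vector(0,1){64}}
\put(-25,16){\vector(1,0){50}}
\put(25,46){\vector(-1,0){50}}
\put(-38,0){$P$}\put(-38,28){$E$}\put(-40,57){$Q'$}
\put(30,0){$Q$}\put(30,28){$\bar PQ=\bar QP'$}\put(30,57){$P'$}
\put(-4,4){$\bar P$}\put(-4,51){$\bar Q$}
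\end{picture}
\caption{The graph $W_i$, with $P=E\bar P$ and $Q'=E\bar Q$.}\label{fig-square}
\end{figure}

\begin{definition}[\cite{Wu}]\label{def-crossing}
The unnormalized complexes $\hat C_f$ of a positive and of a negative crossing are, respectively,
\begin{gather*}
C_f(W_0)\to C_f(W_1)\{q^{-1}\}\to C_f(W_2)\{q^{-2}\}\to\cdots,\\
\cdots\to C_f(W_2)\{q^{2}\}\to C_f(W_1)\{q\}\to C_f(W_0),
\end{gather*}
with $C_f(W_0)$ in homological degree $0$. Each differential is an even morphism of degree $1$ between the unshifted terms, chosen to be homotopically non-trivial whenever possible. For a crossing of sign $\pm$, set
\[
C_f=\hat C_f\la m\ra\|{\mp m}\|\{q^{\pm m(N+1-m)}\}\quad\text{if } m=n,\qquad C_f=\hat C_f\quad\text{if } m\neq n.
\]
A knotted MOY graph is an MOY graph in which crossings are allowed, with marks separating them from each other and from the vertices. Its complexes $\hat C_f$ and $C_f$ are the tensor products of those of its pieces.
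\end{definition}

Let $S=R_B[P,Q,P',Q']$ and $A=S/(PQ=Q'P')$. Define complexes of $S$-modules
\[
T^+=\Lambda_A(P,Q')\{q^{-mn}\},\qquad T^-=(T^+)^*.
\]

\begin{theorem}\label{thm-crossing}
Definition \ref{def-crossing} determines a complex up to isomorphism, and the same complex results if $W_i'$ is used in place of $W_i$. For a crossing of sign $\pm$, this complex $\hat C_f$ is the lift of $T^\pm$.
\end{theorem}

We first compare the terms. Monic polynomials are not zero divisors, so the equations of $W_i$ say exactly that $PQ=Q'P'$, $E\mid P$ and $E\mid Q'$. The two splitting vertices contribute the shift $-i(m-i)-m(n-i)=i^2-mn$. Hence
\[
M_i:=M(W_i)=A_i\{q^{i^2-mn}\}.
\]
By Lemma \ref{lem-wedge}, the term of $T^+$ in degree $i$ is $M_i\{q^{-i}\}$. By Lemma \ref{lem-upward}, the term of $T^-$ in degree $-i$ is $M_i\{q^i\}$. By Lemma \ref{lem-laurent}(a), $M(W_i')\cong M_i$.

\subsection{Identifying the differentials}
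The next proposition serves to match our differentials with those of Definition \ref{def-crossing}.

\begin{proposition}\label{prop-hom}
Let $K_i,K_j$ be models of $M_i,M_j$. The space of $S$-linear maps $M_i\to M_j$ of degree $(i-j)^2$ is one-dimensional. Every morphism $K_i\to K_j$ is homotopic to a lift.
\end{proposition}

\begin{proof}
By Lemma \ref{lem-lift} we may choose the models, and we take one from $W_i$ and one from $W'_j$. For $K_i$, adjoin factorizations $P=E\bar P$ and $Q'=E'\bar Q$ to $S$, with $\deg E=\deg E'=i$, and use the right column $E-E'$, $\bar PQ-\bar QP'$. For $K_j$, adjoin $Q=F\tilde Q$ and $P'=F'\tilde P$, with $\deg F=\deg F'=j$, and use $F-F'$, $P\tilde Q-Q'\tilde P$. Each model has $m+n$ rows, regular by counting variables, and has finite rank over $S$.

The dual of a row $(a,b)$ is $(-a,b)\la1\ra\{q^{N+1-\deg b}\}$. Together with \eqref{eq-frob}, this shows that $\mathcal H=\Hom_S(K_i,K_j)$ is a shifted Koszul factorization of potential $0$ over $R_B[E,E',F,F',\bar P,\bar Q,\tilde P,\tilde Q]$. Modulo $E-E'$ and $F-F'$, the rest of its right column is $FG$, $EG$, where
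\[
G=\bar P\tilde Q-\bar Q\tilde P\quad\text{has } r=m+n-i-j\text{ coefficients}.
\]
The top $r$ coefficients of $FG$ generate the same ideal as those of $G$. Together with $E-E'$ and $F-F'$, they cut out the ring
\[
\bar A=R_B[E,F,\bar P,\bar Q,\tilde P,\tilde Q]/(G),
\]
which is finite and free over $R_B[E,F,\bar P,\tilde Q]$. So they form a regular sequence, and $\bar A$ is Cohen--Macaulay of dimension $N+m+n$. The remaining $m+n$ right entries vanish in $\bar A$. They have degrees $2(r+1),\dots,2(r+j)$ and $2,4,\dots,2(r+i)$. Let $\mathbf U$ be the left entries of these rows. We obtain maps
\[
\Hom_S(K_i,M_j)\longleftarrow\mathcal H\longrightarrow(\mathbf U,\mathbf 0)_{\bar A},
\]
where shifts are omitted. Both maps preserve the exterior degree and are quasi-isomorphisms for $\partial$. Applying $(\dagger)$ to their cones shows that they are quasi-isomorphisms for $d$ as well.

On the left, the $\partial$-homology in exterior degree $p$ is $\Ext_S^{m+n-p}(M_i,M_j)$. So $\Ext^\bullet_S(M_i,M_j)$, with the differential induced by $\partial'$, is the Koszul complex of $\mathbf U$ over $\bar A$. In particular, $\Hom_S(M_i,M_j)$ is the top exterior power, a shifted copy of $\bar A$. To find the shift, put $\nu(k)=\sum_{a=1}^k(N+1-2a)=k(N-k)$. The shifts of the modules, formula \eqref{eq-frob}, the dualized rows and the top exterior power contribute, in this order,
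\begin{multline*}
(j^2-i^2)-2i(m+n-2i)+\big(\nu(i)+\nu(r+j)\big)\\
-\big(\nu(r+j)-\nu(r)+\nu(r+i)\big)=(i-j)^2.
\end{multline*}
Here we used $\nu(i)+\nu(r)-\nu(r+i)=2ri$. This proves the first assertion.

The homology of $\mathcal H$ is finitely generated over $S$ and is killed by the partial derivatives of the potential. By Lemma \ref{lem-jacobi} it is finite over $R_B$, and so is its summand $\bar A/(\mathbf U)$. Hence the $m+n$ elements $\mathbf U$ form a regular sequence in $\bar A$ or generate the unit ideal. In both cases their Koszul complex is exact below the top. The spectral sequence of the exterior degree now shows that every class in the homology of $\Hom_S(K_i,M_j)$ has the form $g\ve$ with $g\in\Hom_S(M_i,M_j)$. Lemma \ref{lem-lift} gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-crossing}]
Each differential of $T^+$ is non-zero, since $t\wedge\dots\wedge t^i$ is sent to $\pm1\in A_{i+1}$. So are the dual differentials of $T^-$. By Proposition \ref{prop-hom}, their lifts span the spaces of homotopy classes of even morphisms of degree $1$. Thus the differentials of Definition \ref{def-crossing} are non-zero multiples of these lifts, and rescaling the terms gives the isomorphism. The same argument applies to $W_i'$.
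\end{proof}

For an upward knotted MOY graph $D$, let $T(D)$ be the tensor product of the modules of its vertices and the complexes $T^\pm$ of its crossings. A tensor product of lifts is a lift. Hence $\hat C_f(D)$ is the lift of $T(D)$, and
\begin{equation}\label{eq-transfer}
T(D_0)\simeq T(D_1)\quad\Longrightarrow\quad\hat C_f(D_0)\simeq\hat C_f(D_1).
\end{equation}
Attaching an arc to a piece does not change $T$. Therefore the complexes $\hat C_f$ and $C_f$ of any knotted MOY graph are independent of the marking, up to isomorphism.

We record three symmetries.
\begin{enumerate}[(S1)]
\item Exchanging left and right, while keeping the sign of the crossing, preserves $T^\pm$. This is Lemma \ref{lem-laurent}(a).
\item Exchanging entrances and exits preserves $T^+$, because $A$ and $A[t]/(P,Q')$ are symmetric under $P\leftrightarrow Q'$, $Q\leftrightarrow P'$.
\item $T(D)^*$ is the complex of $D$ with all crossings switched. This follows from Lemma \ref{lem-upward}.
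\end{enumerate}

\section{Invariance under Fork Sliding}\label{sec-fork}

A \emph{fork} is a vertex that splits an edge of color $m$ into $m$ edges of color $1$. A \emph{reversed fork} merges them.

\begin{theorem}\label{thm-fork}
Let $D_0$ be an upward crossing of either sign, followed by a fork on one of its exits. Let $D_1$ be obtained by sliding the fork backwards through the crossing. Then $T(D_0)\simeq T(D_1)$. The same holds for sliding a reversed fork forwards.
\end{theorem}

\begin{proof}
By (S1)--(S3) we may assume that the crossing is positive and that the fork is on the exit $P'$. A fork has the same module as a succession of vertices that split off one edge at a time. So it suffices to slide a vertex $P'=P_1'\cdot(t-y')$. Both sides then carry the shift $q^{-mn-(m-1)}$, which we omit. Put
\[
A=R_B[P,Q,Q',P_1',y']\big/\big(PQ=Q'P_1'(t-y')\big),
\]
and divide with remainder: $Q=(t-y')H+u$, where $u=Q(y')$. The complex before the slide is $\Lambda=\Lambda_A(P,Q')$.

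\emph{The complex after the slide.} Now $P$ first splits as $P_1\cdot(t-y)$. The edge $y$ crosses $Q$, producing $Q''$ and $y'$. Then $P_1$ crosses $Q''$, producing $Q'$ and $P_1'$. When both crossings are resolved into $W_0$, the equations are
\[
P=P_1(t-y),\qquad(t-y)Q=Q''(t-y'),\qquad P_1Q''=Q'P_1'.
\]
They imply the relation of $A$. Over $A$, the first equation says that $P(y)=0$ and determines $P_1$. The second says that $(y-y')u=0$ and $Q''=(t-y)H+u$. The third is then automatic. So the equations define the ring
\[
A'=A[y]\big/\big(P(y),\,(y-y')u\big).
\]
Since $Q''(y)=u$, the crossing of $y$ with $Q$ contributes $\Lambda_{A'}(t-y,Q'')=[A'\to A'/(u)]$. The complex after the slide is thus the total complex of
\[
[\Lambda'\to\Lambda'/u\Lambda'],\qquad\text{where }\Lambda'=\Lambda_{A'}(P_1,Q').
\]

\emph{Comparison.} As $P_1$ divides $P$, the inclusion of coefficients $A[t]\to A'[t]$ induces a chain map $\Lambda\to\Lambda'$. This gives a map of double complexes
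\begin{equation}\label{eq-compare}
[\Lambda\to\Lambda/u\Lambda]\longrightarrow[\Lambda'\to\Lambda'/u\Lambda'].
\end{equation}
By Lemma \ref{lem-wedge}, the map $\Lambda\to\Lambda'$ is given in degree $i\leq m$ by the ring homomorphism
\[
A_i\longrightarrow A_i'=A'[E]/(E\mid P_1,\ E\mid Q')=A_i[y]\big/\big((P/E)(y),\,(y-y')u\big).
\]
In $A_i[t]$ we have $(P/E)Q=(Q'/E)P_1'(t-y')$. Setting $t=y'$ gives $(P/E)(y')\,u=0$.

If $i<m$, Lemma \ref{lem-divide} with $z=y-y'$ therefore yields $A_i'=A_i\oplus X$ with $uX=0$. So the $i$-th column of \eqref{eq-compare} is the inclusion of a direct summand with the contractible complement $[X\xrightarrow{1}X]$. If $i=m$, then $P/E=1$, so $A_m'=0$ and $u=0$ in $A_m$. Both columns are then contractible. For $i>m$ both vanish. Hence \eqref{eq-compare} is a homotopy equivalence of total complexes.

Finally, over $A/(u)$ we have $Q=(t-y')H$, and so $PH=Q'P_1'$. By Lemma \ref{lem-laurent}(b), $\Lambda/u\Lambda$ is contractible. The source of \eqref{eq-compare} is thus homotopy equivalent to $\Lambda$. All maps and homotopies used are $A$-linear, hence linear over the ring of the end points.
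\end{proof}

\section{Invariance under Reidemeister Moves}\label{sec-reidemeister}

\begin{theorem}\label{thm-moves}
If two knotted MOY graphs $D_0$ and $D_1$ differ by a Reidemeister move, then $C_f(D_0)\simeq C_f(D_1)$.
\end{theorem}

It is enough to treat the tangles inside the disc of the move. Moves II and III preserve the total normalizing shift, so for them we may work with $\hat C_f$.

\subsection{Moves of color $1$}
Mark the entrances of a crossing of color $1$ by $x_1,x_2$ and its exits by $y_1,y_2$, from left to right. Put
\[
s=y_1+y_2-x_1-x_2,\qquad\alpha=y_1-x_1,\qquad\beta=y_1-x_2.
\]
Modulo $s$ we have $x_1x_2-y_1y_2=\alpha\beta$. So $T^+$ and $T^-$ are, respectively,
\begin{equation}\label{eq-thin}
\begin{aligned}
S/(s,\alpha\beta)\{q^{-1}\}&\xrightarrow{\ 1\ }S/(s,\alpha)\{q^{-1}\},\\
S/(s,\alpha)\{q\}&\xrightarrow{\ \beta\ }S/(s,\alpha\beta)\{q^{-1}\}.
\end{aligned}
\end{equation}
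For the second map, note that the annihilator of $\alpha$ in $S/(s,\alpha\beta)$ is generated by $\beta$.

Write the potential as $Us+V\alpha\beta$ with $V\in R_B[x_1,x_2,y_1]$. Then
\[
V\alpha\beta=f(y_1)-f(x_1)+f(x_2-\alpha)-f(x_2),
\]
so $V$ has degree $N-1$ in $x_2$, with leading coefficient $N+1$. As models we take $(U,s)\otimes(V,\alpha\beta)$ and $(U,s)\otimes(\beta V,\alpha)$. The two maps in \eqref{eq-thin} lift to the morphisms acting on the even and odd generators of the second row by $(1,\beta)$ and by $(\beta,1)$, respectively. Apply \eqref{eq-swap} to the second row. We find that the same two complexes of factorizations, shifted by $\la1\ra$, are also lifts of
\begin{equation}\label{eq-thin-swapped}
\begin{aligned}
S/(s,V)\{q^{2-N}\}&\xrightarrow{\ \beta\ }S/(s,\beta V)\{q^{-N}\},\\
S/(s,\beta V)\{q^{2-N}\}&\xrightarrow{\ 1\ }S/(s,V)\{q^{2-N}\}.
\end{aligned}
\end{equation}
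Either description remains valid after gluing, as long as the right columns remain regular.

\begin{proposition}\label{prop-thin}
Theorem \ref{thm-moves} holds for moves involving only the color $1$.
\end{proposition}

\begin{proof}
\emph{Move I.} By (S1) we may close the crossing on the right, setting $x_2=y_2=z$. Then $s=\alpha$, and $S_0=R_B[x_1,y_1]/(\alpha)$ is the module of an arc. The modules in \eqref{eq-thin-swapped} become $S_0[z]/(V)$ and $S_0[z]/(\beta V)$, which are free over $S_0$. The first map is injective with cokernel $S_0\{q^{-N}\}$, in homological degree $1$. The second is surjective with kernel $S_0\{q^N\}$, generated by $V$, in homological degree $-1$. So for a curl of sign $\pm$,
\[
\hat C_f(\text{curl})\simeq\hat C_f(\text{arc})\la1\ra\|{\pm1}\|\{q^{\mp N}\},
\]
and the normalization cancels this shift.

\emph{Move II with parallel strands.} By (S3) we may assume that the positive crossing comes first. Let $x_1,x_2,y_1,y_2$ now mark the ends of the whole tangle, let $z$ mark the left middle edge, and put $S_0=S/(s)$. By \eqref{eq-thin}, the complex $T$ of the tangle is, with shifts omitted,
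\[
S_0/(\alpha\beta)\longrightarrow S_0[z]\big/\big((z-x_1)(z-x_2),\alpha\beta\big)\ \oplus\ S_0/(\alpha)\longrightarrow S_0/(\alpha\beta).
\]
The first middle summand is free over $S_0/(\alpha\beta)$ on $z-y_2$ and $1$. Up to signs, the component of the first differential into this summand sends $1$ to $z-y_2$, and the second differential sends its element $1$ to $1$. Two Gaussian eliminations leave $S_0/(\alpha)$, unshifted. This is the module of two arcs.

\emph{Move II with antiparallel strands.} By (S1) we may assume that the bigon is formed by the right entrances and right exits. Keep the notation above for the positive crossing. The negative crossing has entrances $x_1',y_2$ and exits $y_1',x_2$; we write $s',\alpha',\beta'$ for its linear forms. Let
\[
S_0=R_B[x_1,y_1,x_1',y_1']/(s+s'),\qquad z=x_1'-x_2,\qquad\gamma=y_1-x_1'.
\]
Modulo $s$ and $s'$, the ring of all marks is $S_0[z]$, and there $\alpha'=-\alpha$, $\beta'=z$ and $\beta=z+\gamma$. Regard $V$ as a polynomial in $z$, with constant term $V_0\neq0$. Setting $z=0$ shows that the potential of the tangle equals $\alpha\gamma V_0$ in $S_0$.

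Use \eqref{eq-thin-swapped} for the positive crossing and \eqref{eq-thin} for the negative one. The right columns are regular, because $\beta V$ is coprime to $\alpha z$. So $\hat C_f\la1\ra$ is the lift of the total complex of
\[
Y(V)\xrightarrow{z+\gamma}Y\big((z+\gamma)V\big),\quad\text{where }Y(F)=\big[S_0[z]/(F,\alpha)\xrightarrow{z}S_0[z]/(F,\alpha z)\big].
\]
The term $S_0[z]/(V,\alpha z)$ lies in homological degree $0$, with shift $\{q^{1-N}\}$.

Let $e=\deg F$. By Lemma \ref{lem-divide}, $Y(F)$ has a termwise split contractible subcomplex, spanned by $1,\dots,z^{e-2}$ in the first term and by $z,\dots,z^{e-1}$ in the second. The quotient is
\[
\big[(S_0/(\alpha))z^{e-1}\longrightarrow S_0/(\alpha F(0))\big].
\]
Multiplication by $z+\gamma$ respects these subcomplexes. On the quotients it is an isomorphism of the first terms and multiplication by $\gamma$ on the second terms. The total complex is therefore homotopy equivalent to
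\[
\big[S_0/(\alpha V_0)\{q^{1-N}\}\xrightarrow{\gamma}S_0/(\alpha\gamma V_0)\{q^{-1-N}\}\big].
\]
These two modules have models consisting of a row $(U_0,s+s')$ tensored with $(\gamma,\alpha V_0)$ and with $(1,\alpha\gamma V_0)$, respectively. The second model is contractible. For the first, \eqref{eq-swap} gives $(\gamma,\alpha V_0)\cong(\alpha V_0,\gamma)\la1\ra\{q^{N-1}\}$. All shifts cancel, and $\hat C_f$ is equivalent to a model of $S_0/(\gamma)$. This is the module of the two arcs $y_1=x_1'$ and $y_1'=x_1$.

\emph{Move III.} Every oriented move of type III is a composite, inside its disc, of moves of type II and the positive braid move $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ \cite[Sections 2--3]{Polyak}. For the latter, work in the homotopy category of complexes of bimodules over $R=R_B[x_1,x_2,x_3]$. Let $X=T(\sigma_1\sigma_2)$. Let $\Theta_k$ be the module of $W_0$ on the strands $k,k+1$, and $\pi_k:\Theta_k\to R\{q^{-1}\}$ the quotient map. The two sides of the move are, with the same shift, the cones of $X\otimes\pi_1$ and $\pi_2\otimes X$.

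The graph $W_0$ is a reversed fork followed by a fork, so Theorem \ref{thm-fork} gives $X\otimes\Theta_1\simeq\Theta_2\otimes X$. By the parallel move II, $X$ is invertible. Hence both maps are non-zero. They lie in a space isomorphic to that of the degree $0$ maps $\Theta_2\to R\{q^{-1}\}$, which is one-dimensional because $\Theta_2$ is cyclic. So the cones are isomorphic, and \eqref{eq-transfer} applies.
\end{proof}

\subsection{Moves of arbitrary colors}

\begin{lemma}\label{lem-twist}
Let $\Gamma$ be a fork, and let $D$ be $\Gamma$ followed by a crossing of sign $\pm$ between two adjacent exits. Then $\hat C_f(D)\simeq C_f(\Gamma)\{q^{\pm1}\}$.
\end{lemma}

\begin{proof}
$S_{\mathrm{in}}$ acts on $T(D)$ through the symmetric polynomials in the exit variables. So it suffices to simplify \eqref{eq-thin} over $R_B[y_1,y_2]$. Over this ring, $S/(s,\alpha)$ is free on $1$, and $S/(s,\alpha\beta)$ has the bases $\{1,\alpha\}$ and $\{1,\beta\}$. Gaussian elimination leaves the generator $\alpha$, of degree $1$, in $T^+$. It leaves the generator $1$, of degree $-1$, in $T^-$. Both lie in homological degree $0$.
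\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-moves}]
Let $D$ be the tangle on either side of the move, with strands colored $m_1,\dots,m_k$. Let $D^\#$ be obtained by replacing each strand of color $m$ with a fork at its entrance, then $m$ parallel copies of color $1$, then a reversed fork at its exit.

A fork followed immediately by a reversed fork has the module
\[
R_B[x_1,\dots,x_m]\{q^{-m(m-1)/2}\}\cong R_B[P]\{[m]!\},
\]
where $[m]!$ is the balanced quantum factorial. Insert such a digon next to the exit of each strand of $D$, and slide its fork back to the entrance. Each step is an instance of Theorem \ref{thm-fork}, once the crossing is turned to point up. By \eqref{eq-transfer},
\begin{equation}\label{eq-cable}
\hat C_f(D^\#)\simeq\hat C_f(D)\{[m_1]!\cdots[m_k]!\}.
\end{equation}

If $D_0$ and $D_1$ differ by a move of type II or III, then $D_0^\#$ and $D_1^\#$ differ by such moves in color $1$. Proposition \ref{prop-thin}, \eqref{eq-cable} and Lemma \ref{lem-cancel} give $\hat C_f(D_0)\simeq\hat C_f(D_1)$.

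Now let $D_0$ be a curl of sign $\pm$ and color $m$, and $D_1$ an arc. The $m$ parallel copies of the curl have writhe $\pm m^2$. They are isotopic, relative to their ends, to the full twist, a braid with $m(m-1)$ crossings of sign $\pm$. By Proposition \ref{prop-thin}, the complex $\hat C_f$ of the parallel copies is equivalent to that of the full twist shifted by $\la m\ra\|{\pm m}\|\{q^{\mp mN}\}$. By Lemma \ref{lem-twist}, the fork absorbs the full twist at the cost of $\{q^{\pm m(m-1)}\}$. Thus
\[
\hat C_f(D_0^\#)\simeq\hat C_f(D_1^\#)\la m\ra\|{\pm m}\|\{q^{\mp m(N+1-m)}\}.
\]
By \eqref{eq-cable} and Lemma \ref{lem-cancel}, the same relation holds for $D_0$ and $D_1$. The normalization in Definition \ref{def-crossing} cancels this shift.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Part (a) follows from Corollary \ref{cor-finite}, the independence of the marking shown in Section \ref{sec-crossing}, and Theorem \ref{thm-moves}.

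For (b), we match base rings and conventions as the statement in \cite{Wu} intends. Krasner works over $\mathbb{Q}$, divides the potential by $N+1$, and removes $B_1$ by translating $X$. After these changes, his factorizations of two arcs and of the wide edge are models of $M_1$ and $M_0$. His differentials $\chi_0,\chi_1$ are homotopically non-trivial morphisms of degree $1$ between them. By Proposition \ref{prop-hom} they are non-zero multiples of the lifts of \eqref{eq-thin}. So the complexes agree crossing by crossing.

For (c), taking the homology of each factorization is an additive functor from $\hmf_{R_B,0}$ to finitely generated graded $R_B$-modules. It turns $C_f(D)$ into a bounded complex of such modules, whose homotopy type is a link invariant by (a). The homology of this complex is $H_f(D)$.
\end{proof}

\end{document}
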